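\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Orthogonal Range Reporting and Rectangle Stabbing\\ Beyond Constant Aspect Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how thin a rectangle may become before the advantages of fatness are lost. Chan, Nekrich, and Smid showed that $n$ points on a $U\times U$ grid can be stored in $O(n)$ words so that the $k$ points in a rectangle of constant aspect ratio are reported in $O(\log\log U+k)$ time. We obtain the same bounds for aspect ratios up to $2^{\log^{1-\eps}U}$, for any constant $\eps>0$. A query makes $O(1)$ predecessor searches and $O(k+1)$ other steps. We prove that no linear-space structure with queries of this form can replace $\eps$ by $o(1)$.

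We also improve their two three-dimensional results, and extend both to aspect ratio $2^{\sqrt{\log n}}$. For range reporting in $O(\log\log U+k)$ time, the space drops from $O(n\log^\eps U)$ to $O(n\log^\eps n)$ words. For rectangle stabbing in linear space, the query time drops from $O(\log U\log\log U+k)$ to the optimal $O(\log_w n+k)$, where $w$ is the word size.
\end{abstract}

\section{Introduction}

An orthogonal range reporting query asks for the stored points that lie in an axis-parallel box. A rectangle stabbing query asks for the stored boxes that contain a point. The \emph{aspect ratio} of a box is its longest side divided by its shortest side, and the box is \emph{fat} if this ratio is $O(1)$. Throughout, $n$ is the input size, $k$ is the output size, coordinates come from $[U]=\{0,\dots,U-1\}$, and $\eps\in(0,1)$ is any constant. We use the word RAM with $w\ge\max(\log U,\log n)$ bits per word, and we read $\log_w n$ as at least $1$.

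For arbitrary rectangles in the plane, the query time $O(\log\log U+k)$ is optimal for polynomial universes and near-linear space~\cite{PT06}. The smallest structures known to achieve it occupy $O(n\log^\eps n)$ words~\cite{ABR00,CLP11}. In linear space one pays $O(\log^\eps n)$ time per reported point~\cite{CLP11}. Chan, Nekrich, and Smid~\cite{CNS19} achieved linear space and optimal time together for fat rectangles. Their method covers the query by squares, so a rectangle of aspect ratio $\alpha$ costs $O(\alpha\log\log U+k)$ time. Storing stretched copies of the input restores the query time, but takes $O(n\log\alpha)$ space.

We show that neither loss is necessary for $\alpha\le 2^{\log^{1-\eps}U}$. More generally, given $\alpha$ and an integer $t\ge1$, we build a structure with
\[
O\!\left(n+\frac{n\,t\log^{1+1/t}\alpha}{w}\right)\text{ words and }O(\log\log U+t(k+1))\text{ query time.}
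\]
For constant $t$ this contains both the planar theorem of~\cite{CNS19} and, up to rank space reduction, the $O(n\log^\eps n)$ bound for arbitrary rectangles. The term $\log\log U$ comes only from $O(1)$ predecessor searches. If such searches have unit cost, we prove that our linear-space trade-off is tight for $\log\alpha\le w/\log^2w$, where $U=n$ and $w=\Theta(\log n)$. This lower bound does not cover algorithms that spend $\log\log U$ steps in some other way. Whether arbitrary rectangles admit linear space and $O(\log\log U+k)$ time remains open.

We improve the two three-dimensional theorems of~\cite{CNS19} as well, already for cubes. Table~\ref{tab} lists the bounds.

\begin{table}[tbh]
\centering\small
\begin{tabular}{|l|l|c|c|c|}\hline
Problem & Ref. & Space & Time & Aspect ratio\\\hline
2-d reporting & \cite{CLP11} & $O(n)$ & $O(\log\log U+(k+1)\log^\eps n)$ & any\\
 & \cite{CLP11} & $O(n\log\log n)$ & $O(\log\log U+k\log\log n)$ & any\\
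 & \cite{ABR00,CLP11} & $O(n\log^\eps n)$ & $O(\log\log U+k)$ & any\\
 & \cite{CNS19} & $O(n)$ & $O(\log\log U+k)$ & $O(1)$\\
 & {\bf New} & $O(n)$ & $O(\log\log U+k)$ & $2^{\log^{1-\eps}U}$\\
 & {\bf New} & $O(n)$ & $O((k+1)\log\log U)$ & $U^{1/\log\log U}$\\\hline
3-d reporting & \cite{CLP11} & $O(n\log^{1+\eps}n)$ & $O(\log\log U+k)$ & any\\
 & \cite{CNS19} & $O(n\log^\eps U)$ & $O(\log\log U+k)$ & $O(1)$\\
 & {\bf New} & $O(n\log^\eps n)$ & $O(\log\log U+k)$ & $2^{\sqrt{\log n}}$\\\hline
3-d stabbing & \cite{CNRT18} & $O(n)$ & $O(\log_w^2n+k)$ & any\\
 & \cite{CNS19} & $O(n)$ & $O(\log U\log\log U+k)$ & $O(1)$\\
 & {\bf New} & $O(n)$ & $O(\log_w n+k)$ & $2^{\sqrt{\log n}}$\\\hline
\end{tabular}
\caption{Previous and new bounds. Space is in words.}
\label{tab}
\end{table}

Our reporting structures rest on one observation, developed in Section~\ref{sec:grids}. Apart from a frame along its boundary, a query of aspect ratio $\alpha$ is a query on $O(1)$ grids with $\alpha^{O(1)}$ cells. Over all scales, the nontrivial grids have only $O(n)$ nonempty cells. A general planar structure on such a grid needs about $\log^{1+\eps}\alpha$ bits per nonempty cell, and these fit in a word. Sections~\ref{sec:2d} and~\ref{sec:3d} handle the frame in two and three dimensions. Section~\ref{sec:stab} treats stabbing, and Section~\ref{sec:lower} gives the lower bound. We do not optimize preprocessing time.

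\myparagraph{Related Work.}
Linear space with $O(\log n+k)$ time for fat rectangles follows from Chazelle and Edelsbrunner~\cite{CE87}, as noted in~\cite{CNS19}. From~\cite{CNS19} we take three ideas: representing a quadtree region by its extreme points, splitting a query on a uniform grid into an aligned part and 5-sided parts, and assigning boxes to octree cells. On each small planar grid we use the ball inheritance structure of Chan, Larsen, and P\v{a}tra\c{s}cu~\cite{CLP11}. Cutting stored boxes along a grid is due to earlier work on stabbing~\cite{Rahul15,CNRT18}.

Gr{\o}nlund and Larsen~\cite{GL16} proved that ball inheritance in $sn$ words needs $\Omega(\log\log n/(\log s+\log\log\log n))$ probes. Our lower bound follows their strategy: sample the memory in rounds, and compress the input when queries with the same answer meet in memory. We apply it to range reporting itself, with bounded aspect ratio and unit-cost predecessor search, and we replace their probe elimination lemma by a direct argument. For recent connections between these questions and compressed suffix arrays, see~\cite{KK26,Tha26}.

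\section{Quadtree Cells and Uniform Grids}
\label{sec:grids}

Let $U=2^u$ with $u\ge2$, and let the bound on the aspect ratio be $\alpha=2^\lambda$ for an integer $1\le\lambda\le u$. Input points are distinct. A box is a product of half-open intervals with integer endpoints in $[0,U]$; its \emph{corners} are its extreme grid points.

A \emph{cell} is a square or cube of side $2^i$ whose endpoints are multiples of $2^i$. The \emph{Z-order} sorts points by the number obtained by interleaving the bits of their coordinates. The points of any cell are consecutive in this order. A \emph{search} is a predecessor search in a stored set of $O(u)$-bit keys, possibly preceded by such an interleaving. With $O(1)$ words per key it takes $O(\log\log U)$ time~\cite{Willard83}, including the $O(\log u)$ shifts and masks for interleaving.

For an array of $m$ numbers, an index of $O(m)$ bits returns the position of the minimum (or maximum) of any subarray in $O(1)$ time, without reading the array~\cite{FH11}. By recursing on both sides of this position, we can list the $k$ entries of a subarray that are below (or above) a given value with $O(k+1)$ steps and array reads. We call this a \emph{threshold query}.

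We keep the point set $P$ in an array in Z-order, with these indexes for every coordinate. Two searches find the subarray of a given cell. A cell that meets a box $Q$ \emph{overhangs} a side of $Q$ if it extends beyond that side. If it overhangs only one side, membership in $Q$ is a single inequality within the cell. Hence:

\begin{lemma}\label{lem:cell}
Given the subarray of a cell $\gamma$ that meets $Q$ and overhangs at most one side, we can report the $k$ points of $P\cap\gamma\cap Q$ in $O(k+1)$ time.
\end{lemma}

\myparagraph{Blocks.}
Fix $A=2^\mu\ge2$. A \emph{$j$-cell} is a cell of side $A^j$, and its \emph{label} is its lowest corner divided by $A^j$. A \emph{block of level $j$} is a $(j+2)$-cell; it may extend beyond the universe. For such a block $C$, let $G(C)$ be the set of labels of the nonempty $j$-cells in $C$. In $d$ dimensions, $|G(C)|\le A^{2d}$. The block is \emph{branching} if $|G(C)|\ge2$.

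\begin{lemma}\label{lem:count}
The sum of $|G(C)|$ over the branching blocks of all levels is at most $4|P|$.
\end{lemma}
\begin{proof}
Let $n_j$ be the number of nonempty $j$-cells. Over the nonempty blocks of level $j$, the numbers $|G(C)|-1$ add up to $n_j-n_{j+2}$. The sum over $j$ telescopes to at most $n_0+n_1\le2|P|$. Finally, $|G(C)|\le2(|G(C)|-1)$ for a branching block.
\end{proof}

\begin{lemma}\label{lem:level}
Let $Q$ be a box with aspect ratio $\rho\le A$ and shortest side $\ell$, and let $A^j\le\ell<A^{j+1}$. Then:
\begin{enumerate}
\item[(a)] $Q$ meets at most $2^d$ blocks of level $j$;
\item[(b)] no $j$-cell overhangs two opposite sides of $Q$;
\item[(c)] the labels of the $j$-cells contained in $Q$ form a box $Q^*$ that is either empty, or has sides less than $A^2$ and aspect ratio at most $3\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every side of $Q$ is at least $A^j$ and at most $\rho\ell<A^{j+2}$. This gives (a) and (b). Every side of $Q^*$ is at most $\rho\ell/A^j<A^2$. If $Q^*$ is nonempty, every side is also at least $\max(1,\ell/A^j-2)\ge\ell/(3A^j)$.
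\end{proof}

We call this $j$ the \emph{level} of $Q$. We store the branching blocks under the key (level, position), and with each label in their sets $G(C)$ we store the subarray of its cell. This takes $O(|P|)$ words. Given any block, $O(1)$ searches find its record if it is branching. Otherwise they find its subarray, which is empty or is the subarray of its only nonempty $j$-cell.

\section{Orthogonal Range Reporting for Thin Boxes in 2-D}
\label{sec:2d}

We need the structure of~\cite{CLP11} with its space counted in bits and its searches counted separately. Appendix~\ref{sec:bits} proves this version.

\begin{lemma}\label{lem:bits}
For every integer $t\ge1$, a set of $m\le n$ points in $[U]^2$ can be stored in $O(m(w+t\log^{1+1/t}m))$ bits so that any rectangle is answered with $O(1)$ searches and $O(t(k+1))$ further time. The searched sets have $O(m)$ keys. All instances share tables of $O(n)$ words.
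\end{lemma}

\myparagraph{Square Queries.}
The next lemma is the planar theorem of~\cite{CNS19} with point location replaced by searches. We need this form for the comparison in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:square}
With $O(n)$ words, a square is answered with $O(1)$ searches and $O(k+1)$ further time.
\end{lemma}
\begin{proof}
Starting from the whole universe, split every cell with more than $u^2$ points into four. At each of $u$ depths at most $n/u^2$ cells are split, so there are at most $1+3n/u$ leaves. Store the leaves in Z-order together with their subarrays. Apply Lemma~\ref{lem:bits} with $t=1$ to each leaf; this takes $O(w+\log^2u)=O(w)$ bits per point. Apply it also, with $t=1$, to the set $P'$ consisting of a leftmost, rightmost, lowest, and highest point of each nonempty leaf. Each point of $P'$ keeps a pointer to its leaf. Since $|P'|=O(1+n/u)$ and $\log|P'|\le\log n\le2u$, this takes $O(nw)$ bits.

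Given a square $Q$, find the leaves containing its corners by four searches and query their structures. Consider any other leaf $\gamma$ that meets $Q$. It cannot overhang $Q$ along both axes, since it would then contain a corner. It cannot overhang two opposite sides either, since it would then be larger than $Q$ and overhang along the other axis too. So $\gamma$ overhangs at most one side. Consequently $\gamma\cap Q$ contains a point of $P$ if and only if it contains one particular extreme point of $\gamma$: the lowest one if $\gamma$ overhangs the top side or no side, and symmetrically otherwise. We query $P'$ with $Q$, and apply Lemma~\ref{lem:cell} to $\gamma$ when this particular point is returned.
\end{proof}

\myparagraph{Data Structure.}
Set $A=\alpha$. We store the arrays and blocks of Section~\ref{sec:grids} and the structure of Lemma~\ref{lem:square}. For every branching block $C$ we add:
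\begin{enumerate}
\item[A.] the structure of Lemma~\ref{lem:bits} for $G(C)$, with parameter $t$;
\item[B.] the labels of $G(C)$ sorted by (row, column), prepared for searches and for threshold queries on the smallest and on the largest $y$-coordinate of a point in each cell;
\item[C.] the same with the two axes exchanged.
\end{enumerate}
Since $\log|G(C)|\le4\lambda$, item A takes $O(w+t\lambda^{1+1/t})$ bits per label. Items B and C take $O(1)$ words per label. By Lemma~\ref{lem:count} there are at most $4n$ labels in total.

\myparagraph{Query Algorithm.}
Let $Q$ have aspect ratio at most $\alpha$, shortest side $\ell$, and level $j$. By Lemma~\ref{lem:level}(b), a $j$-cell that meets $Q$ overhangs no side, one side, or two adjacent sides. We call it an \emph{inner}, \emph{side}, or \emph{corner} cell, respectively.

There are at most four corner cells. For such a cell $\gamma$, the rectangle $\gamma\cap Q$ lies at a corner of $Q$ and has sides at most $A^j\le\ell$. It is therefore contained in the $\ell\times\ell$ square inside $Q$ at that corner. We query this square by Lemma~\ref{lem:square} and keep the points that lie in $\gamma$. The square contains at most $k$ points.

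For the other cells we visit the at most four blocks $C$ of level $j$ that meet $Q$. If $C$ is not branching, we examine its only nonempty $j$-cell, if any, and apply Lemma~\ref{lem:cell} when it is an inner or side cell. Suppose that $C$ is branching. Querying item A with $Q^*$ lists its nonempty inner cells. The side cells that overhang the top of $Q$ lie in one row and occupy an interval of columns. They form a subarray of item B, which two searches locate. A threshold query on the smallest $y$-coordinates lists exactly those that contain a point of $Q$. The other three sides are symmetric. We apply Lemma~\ref{lem:cell} to every listed cell.

Each listed cell contributes at least one output point, and each point of $P\cap Q$ is output once. We have proved the following.

\begin{theorem}\label{thm:2d}
For all $\alpha\ge2$ and integers $t\ge1$, a set of $n$ points in $[U]^2$ can be stored in $O(n(w+t\log^{1+1/t}\alpha))$ bits so that the $k$ points in any rectangle of aspect ratio at most $\alpha$ are reported with $O(1)$ searches and $O(t(k+1))$ further time. The total query time is $O(\log\log U+t(k+1))$.
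\end{theorem}

\begin{corollary}\label{cor:linear}
With $O(n)$ words, rectangles of aspect ratio at most $2^\lambda$ can be answered
\begin{enumerate}
\item[(a)] in $O(\log\log U+k)$ time if $\lambda\le w^{1-\eps}$, and in particular if $\lambda\le\log^{1-\eps}U$;
\item[(b)] with $O(1)$ searches and $O\big((k+1)(1+\log\lambda/\log(w/\lambda))\big)$ further time if $\lambda\le w/\log^2w$;
\item[(c)] in $O((k+1)\log\log U)$ time if $\lambda\le\log U/\log\log U$.
\end{enumerate}
\end{corollary}
\begin{proof}
We need $t\lambda^{1+1/t}=O(w)$. For (a) take $t=\lceil1/\eps\rceil$. For (b) take $t=1+\lceil2\log\lambda/\log(w/\lambda)\rceil$; then $\lambda^{1/t}\le\sqrt{w/\lambda}$ and $t=O(\log w)=O(\sqrt{w/\lambda})$. For (c) take $t=\lceil\log u\rceil$; then $\lambda^{1/t}\le2$.
\end{proof}

\myparagraph{Remark.}
Store a copy of $P$ with the $x$-axis stretched by $\alpha^i$, and one with the $y$-axis stretched by $\alpha^i$, for each $0\le i\le u/\lambda$. Every rectangle has aspect ratio at most $\alpha$ in some copy. Thus extending (a) to $\lambda=\log^{1-o(1)}U$ would give optimal query time for arbitrary rectangles in $n\log^{o(1)}U$ words, improving on~\cite{ABR00,CLP11} for polynomial universes.

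\section{Orthogonal Range Reporting for Thin Boxes in 3-D}
\label{sec:3d}

A box is \emph{5-sided} if it is unbounded in one of the six directions. For $m\ge2$ points in three-dimensional rank space and any constant $\delta>0$, Chan et al.~\cite{CLP11} answer 5-sided queries with $O(m\log^\delta m)$ words and arbitrary box queries with $O(m\log^{1+\delta}m)$ words, both in $O(\log\log m+k)$ time. Their words have $\Theta(\log m)$ bits, so the two structures can be packed into $O(m\log^{1+\delta}m)$ and $O(m\log^{2+\delta}m)$ bits. By rank space reduction the same bounds hold for coordinates in $[m^2]$.

\myparagraph{The data structure.}
Let $\delta=\eps/2$ and $r=\lceil2/\eps\rceil$. Put $h_0=u$, and for $0\le i<r$ put
\[
\mu_i=\max\big(\lambda+2r,\ \lceil u^{1-(i+1)/r}\rceil\big),\qquad h_{i+1}=2\mu_i .
\]
A structure of \emph{stage $i$} stores a set $X\subseteq[U]^3$ of $m$ points. It answers boxes with aspect ratio at most $3^i\alpha$ and sides at most $2^{h_i}$. The input is stored at stage $0$. Every structure keeps the sorted coordinates of $X$, so that one search converts a coordinate to its rank, the number of points of $X$ with a smaller coordinate. At stage $r$ we use the structure of~\cite{CLP11} for arbitrary boxes.

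At a stage $i<r$ we apply Section~\ref{sec:grids} to $X$ with $A=2^{\mu_i}\ge3^i\alpha$. The level of a query is at most $h_i/\mu_i=O(u^{1/r})$. For each level $j$ in this range we store:
\begin{enumerate}
\item[A.] A structure of stage $i+1$ for $G(C)$, for every branching block $C$ of level $j$.
\item[B.] One 5-sided structure for each of the six sides of a query. For the top side, divide space into horizontal slabs of thickness $A^j$ along the boundaries of the $j$-cells. Let $\sigma(p)$ be the number of points of $X$ below the slab of $p$. Different nonempty slabs have different values of $\sigma$. If $p$ has ranks $(x,y,z)$, we store the point $(m\sigma(p)+x,\,y,\,z)$, for queries unbounded from below in $z$. The other sides are symmetric.
\end{enumerate}
The structures in item B identify a point by an $O(\log m)$-bit index into $X$. They occupy consecutive areas of equal size, so they need no pointers.

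\myparagraph{Analysis of space.}
By Lemma~\ref{lem:count}, the sets of stage $i$ have at most $4^in=O(n)$ points in total, and each has at most $n$. A stage $i<r$ costs $O(w+u^{1/r}\log^{1+\delta}n)$ bits per point. A set of stage $r$ has at most $2^{6\mu_{r-1}}=2^{O(\lambda)}$ points, so it costs $O(w+\lambda^{2+\delta})$ bits per point. Since $\log n\le3u$ and $\lambda\le u$, the total is $O(n(w+u^\eps(\log n+\lambda^2)))$ bits.

\myparagraph{Query algorithm.}
Let $Q$ be a query of level $j$ at a stage $i<r$.
\begin{enumerate}
\item Visit the at most eight blocks $C$ of level $j$ that meet $Q$, and find the labels of $G(C)$ in $Q^*$. This is immediate if $C$ is not branching or $Q^*$ is empty. Otherwise pass the whole box $Q^*$ to item A; by Lemma~\ref{lem:level}(c) it is a legal query for stage $i+1$. Output the subarray of every cell found.
\item Every remaining point of $X\cap Q$ lies in a slab that is cut by a side of $Q$. Consider the slab cut by the top side, if there is one. Two searches find its value of $\sigma$ and test whether it is empty. By Lemma~\ref{lem:level}(b), the slab does not extend below $Q$. If it is nonempty, its points in $Q$ are thus given by one 5-sided query to item B. Treat the other sides in the same way.
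\end{enumerate}
Step 2 finds a point at most three times, and we output it only for the first side whose slab contains it.

\myparagraph{Analysis of query time.}
We visit $O(8^r)=O(1)$ structures. Each takes $O(\log\log U)$ time plus time linear in its output. That output has size at most $k$, because its elements stand for disjoint nonempty sets of input points in the original query.

\begin{theorem}\label{thm:3d}
A set of $n$ points in $[U]^3$ can be stored in
\[
O\!\left(n+n\,\frac{\log n+\log^2\alpha}{\log^{1-\eps}U}\right)
\]
words so that any box of aspect ratio at most $\alpha$ is answered in $O(\log\log U+k)$ time. The space is $O(n\log^\eps n)$ for $\alpha\le2^{\sqrt{\log n}}$, and $O(n\log^\eps U)$ for $\alpha\le2^{\sqrt{\log U}}$.
\end{theorem}

\section{Rectangle Stabbing for Thin Boxes in 3-D}
\label{sec:stab}

Now the input is a set of $n$ boxes of aspect ratio at most $\alpha$. Chan et al.~\cite{CNRT18} store $m$ three-dimensional boxes in $O(m)$ words and answer stabbing queries in $O(\log_w^2m+k)$ time, or in $O(\log_wm+k)$ time if the boxes are 5-sided. Fusion trees~\cite{FW93} perform predecessor search, and hence rank space reduction, in $O(\log_wm)$ time and linear space. We reduce a query to 5-sided queries on sets whose sizes shrink polynomially, and one general query on a small set.

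For each input box, let $\sigma$ be the smallest power of two that is at least its longest side. The cells of side $\sigma$ cut the box into at most eight disjoint \emph{pieces}. The cell of side $\sigma$ that contains a piece is its \emph{home}. Every side of the original box has length at least $\max(1,\sigma/(2\alpha))$.

\myparagraph{The data structure.}
Consider a set of $m$ pieces. If $m\le(6w\alpha)^{36}$, we make a leaf and use the structure of~\cite{CNRT18} for arbitrary boxes.

Otherwise let $f=\lfloor m^{1/36}\rfloor$. List the lowest corners of the homes in Z-order, with one entry per piece, and select every $\lceil m/f\rceil$-th entry. \emph{Mark} all cells in the universe that contain a selected point. There are at most $f(u+1)$ marked cells. The maximal unmarked cells are disjoint. The list entries in such a cell are consecutive and none is selected, so the cell contains the homes of at most $m/f\le m^{71/72}$ pieces. We build a child structure for these pieces, if there are any.

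Pieces with a marked home stay at the current node. For every marked cell, of side $\sigma$ say, take the planes that cut it into cubes of side $\max(1,\sigma/(2\alpha))$, including its boundary planes. Together these planes form a grid with at most
\[
f(u+1)(2\alpha+1)\le6w\alpha f\le m^{1/18}
\]
planes per axis. We call the elementary boxes of this grid \emph{bricks}. A maximal unmarked cell is a child of a marked cell, so it is a union of bricks. Each brick stores a pointer to the child structure responsible for it, if one exists.

Let $[a,b)$ be the projection of a staying piece on some axis. Either it touches the boundary of the home, or it is a full side of the original box and is at least as long as the spacing of the planes in the home. In both cases $[a,b]$ contains a grid coordinate. Let $a'$ and $b'$ be the first and last such coordinates, and split $[a,b)$ into $[a,a')$, $[a',b')$, and $[b',b)$. Doing this on all axes divides the piece into at most $27$ disjoint parts.

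Every part other than the central one lies in a slab between two consecutive parallel planes and touches one of them. It is thus 5-sided within that slab. Each slab has two 5-sided stabbing structures, one per bounding plane, and we put the part into one such structure.

The central parts are aligned with the grid, so they have at most $m^{6/18}$ different shapes and positions. We group equal ones into lists. Each of the at most $m^{3/18}$ bricks stores pointers to the nonempty lists whose box contains it.

\myparagraph{Analysis of space.}
Each piece is stored at one node, in $O(1)$ words. In addition, an internal node with $m$ pieces uses $O(\sqrt m)$ words for its grid and pointers. Charge $O(1/\sqrt m)$ to each of its pieces. Since $m$ at least halves from a node to its child, each piece is charged $O(1)$ in total.

\myparagraph{Query algorithm.}
At an internal node we locate the three slabs of the query point by fusion trees, and query their six 5-sided structures. We then output the lists of its brick and follow the brick's pointer. Each stabbed box is reported once, since its parts are disjoint. Excluding output, the node costs $O(\log_wm)$ time. As $\log m$ shrinks by a factor of at least $72/71$ in each step and $m>w$ at internal nodes, these costs sum to $O(\log_wn)$. The leaf costs $O(1+\log_w^2\alpha)$.

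\begin{theorem}\label{thm:stab}
A set of $n$ three-dimensional boxes of aspect ratio at most $\alpha$ can be stored in $O(n)$ words so that stabbing queries take $O(\log_wn+\log_w^2\alpha+k)$ time. For $\alpha\le2^{\sqrt{\log n}}$ this is $O(\log_wn+k)$.
\end{theorem}

\myparagraph{Remark.}
The last bound is optimal even for cubes with $U=\Theta(n^2)$. Planar rectangle stabbing on $[N]^2$, $N=2n$, needs $\Omega(\log_wn)$ time in $n\log^{O(1)}n$ space~\cite{Pat11}. Stretch one axis as in~\cite{CNS19}: map $[x_1,x_2)\times[y_1,y_2)$ to the cube of side $N(x_2-x_1)$ with lowest corner $(Nx_1,\,y_1,\,N-y_2)$. This cube contains $(Nx,\,y,\,N-1-y)$ exactly when the rectangle contains $(x,y)\in[N]^2$.

\section{A Lower Bound for Thin Boxes in 2-D}
\label{sec:lower}

We strengthen the cell probe model as follows. The memory is a table of at most $sn$ entries, $s\ge1$, each consisting of a $w$-bit key and a $w$-bit value. Keys are distinct and include $0$. A \emph{predecessor probe} submits a $w$-bit number $z$ and receives the entry with the largest key at most $z$. The query algorithm is deterministic, and its computation is free. A memory read is a special case of a predecessor probe. Several key sets can share the table if each key is prefixed by the name of its set. So, after enlarging $w$ by a constant factor, the structure of Theorem~\ref{thm:2d} makes $O(t(k+1))$ probes.

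Let $U=n$ be a large power of two, let $\log n\le w=O(\log n)$, and let $\log^2w\le\lambda\le\log n$. Suppose that every rectangle of aspect ratio at most $2^\lambda$ that contains exactly one point is answered with at most $t$ probes. We may assume $1\le t\le\log\lambda$.

\myparagraph{Hard Inputs.}
Put $g=16\lceil\log w\rceil$, $b=2^g$, and $D=\lfloor\lambda/g\rfloor$. Consider the $n/b^D$ cells of side $b^D$ on the diagonal of $[n]^2$. For $0\le i\le D$, partition each of them into \emph{$i$-tiles} of width $b^{D-i}$ and height $b^i$. There are $n$ tiles for each $i$, and their aspect ratio is at most $2^\lambda$. An $n$-point input is \emph{regular} if each tile contains exactly one point. (Within one diagonal cell, this is a $(0,D,2)$-net in base $b$~\cite{Nie87}.)

\begin{lemma}\label{lem:inputs}
There are at least $2^{nD(g-2)}$ regular inputs.
\end{lemma}
\begin{proof}
For $1\le i\le D$, partition the diagonal cells into $n/b$ rectangles of width $b^{D-i+1}$ and height $b^i$. Each is a union of $b$ $(i-1)$-tiles, and also of $b$ $i$-tiles. Choose a bijection between these two families in every rectangle. The bijections partition the tiles into $n$ chains $R_0,\dots,R_D$. Along a chain the $x$-intervals are nested and shrink, and the $y$-intervals are nested and grow. So the point with the $x$-coordinate of $R_D$ and the $y$-coordinate of $R_0$ lies in every $R_i$. These $n$ points form a regular input, and it determines the bijections. The number of choices is $(b!)^{Dn/b}\ge(b/e)^{Dn}$.
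\end{proof}

\myparagraph{Revealing Part of the Table.}
Fix a regular input. Sort the arguments of all probes made by the $n(D+1)$ tile queries, with multiplicity. Call $0$ and every $(tw)$-th number in this list a \emph{fence}. There are at most $1+n(D+1)/w$ fences. A \emph{zone} is a maximal interval of $w$-bit numbers that are not fences. Each zone receives fewer than $tw$ probes. A probe into a zone can be answered from the entries whose keys lie in the zone and the answer for the preceding fence.

We reveal the answers for all fences. Then, in each of $t$ rounds, we reveal every zone independently with probability
\[
p=\frac{Dg}{24\,t\,s\,w}.
\]
At any time we can simulate a tile query until it \emph{finishes} or is \emph{blocked} by a probe into an unrevealed zone. Its \emph{trace} is the set of zones probed, including the blocking one. Two different tiles are \emph{linked} if their traces intersect, or if both finish with the same answer. Links can be computed from the revealed information, and they persist when more is revealed. A tile is linked to at most $M=t^2w+D$ tiles.

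Consider an input point and the tiles $R_0,\dots,R_D$ that contain it. For $1\le i\le D$, we say that \emph{gap $i$ is open} if there is no linked pair $R_a,R_{a'}$ with $a<i\le a'$. Let $L=\lceil p^{-1}\ln(8t(D+1))\rceil$.

\begin{lemma}\label{lem:gaps}
For each input point, with probability at least $7/8$, fewer than $2L^t$ gaps are open after round $t$.
\end{lemma}
\begin{proof}
The open gaps divide $R_0,\dots,R_D$ into \emph{runs}. Tiles in different runs are not linked, and runs can only merge over time. Call a tile \emph{$r$-advanced} if after round $r$ its simulation has finished or has had at least $r$ probes answered. Let $E_r$ be the event that after round $r$ every $L^r$ consecutive runs contain an $r$-advanced tile. The event $E_0$ always holds.

Fix an outcome of the first $r$ rounds that satisfies $E_r$, and consider $L^{r+1}$ consecutive runs at that time. They contain $L$ tiles that are $r$-advanced and lie in different runs. If one of these has finished, it is $(r+1)$-advanced. Otherwise they are blocked at $L$ different zones, because they are not linked. Except with probability $(1-p)^L\le1/(8t(D+1))$, round $r+1$ reveals one of these zones, and the corresponding tile is $(r+1)$-advanced. There are at most $D+1$ choices of consecutive runs. Moreover, any $L^{r+1}$ consecutive runs after round $r+1$ contain that many consecutive runs from round $r$. Hence $E_{r+1}$ fails with probability at most $1/(8t)$.

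Thus $E_t$ holds with probability at least $7/8$. A $t$-advanced tile has finished. All finished tiles among $R_0,\dots,R_D$ have the same answer, so they lie in one run. Under $E_t$ there are therefore fewer than $2L^t$ runs.
\end{proof}

\myparagraph{Encoding.}
Suppose that $L^t\le D/16$. By Lemma~\ref{lem:gaps}, each point has at most $D/8+D/8=D/4$ open gaps in expectation. We encode the input as follows.
\begin{enumerate}
\item Write the fences, their answers, and one bit per zone telling whether it is revealed. This takes $O(nD)$ bits.
\item Write the entries in revealed zones, with $2w+1\le3w$ bits each, and an end marker. The expected length is at most $tp\cdot sn\cdot3w+1=nDg/8+1$. The decoder can now compute all links.
\item For each $0$-tile $R_0$, describe the tiles $R_1,\dots,R_D$ of its point in order. One bit tells whether gap $i$ is open. If so, $g$ bits specify $R_i$ given $R_{i-1}$. If not, take a linked pair with $a<i\le a'$. Write $a$ and the position of $R_{a'}$ among the tiles linked to the already known $R_a$. This takes $\lceil\log(DM)\rceil\le g/4+2$ bits, since $DM\le2w^4$. It determines $R_i$, whose $x$-interval contains that of $R_{a'}$ and whose $y$-interval contains that of $R_0$.
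\end{enumerate}
The tiles $R_0$ and $R_D$ give the point, so the code determines the input. Its expected length is at most $nD(g/8+g/4+g/4+O(1))$. Every regular input therefore has a code of at most $nD(5g/8+O(1))$ bits. For large $n$ this contradicts Lemma~\ref{lem:inputs}.

\myparagraph{Conclusion.}
We have shown that $L^t>D/16$. Since $\lambda\ge\log^2w$, we have $D=\Omega(\sqrt\lambda)$ and $Dg\ge\lambda/2$. Together with $t\le\log\lambda$, the latter gives $L=O((sw/\lambda)\log^2\lambda)$. Taking logarithms yields the bound.

\begin{theorem}\label{thm:lower}
Let $n$ be a power of two, $\log n\le w=O(\log n)$, and $\log^2w\le\lambda\le\log n$. Suppose that a structure stores any $n$ points of $[n]^2$ in $sn$ entries and answers reporting queries of aspect ratio at most $2^\lambda$. Then some query with $k=1$ makes
\[
\Omega\!\left(\frac{\log\lambda}{\log(sw/\lambda)+\log\log\lambda}\right)
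\]
predecessor probes.
\end{theorem}

For $s=O(1)$ and $\lambda\le w/\log^2w$ this matches Corollary~\ref{cor:linear}(b) at $k=1$; for $\lambda<\log^2w$ the upper bound is already constant. In particular, in this setting, linear space with $O(1)$ searches and $O(k+1)$ further steps is possible if and only if $\log\alpha\le(\log n)^{1-\Omega(1)}$.

\appendix
\section{Orthogonal Range Reporting with Few Bits per Point}
\label{sec:bits}

We prove Lemma~\ref{lem:bits}. The construction is that of~\cite[Section 2]{CLP11}, with sampled keys added so that $O(1)$ searches suffice.

Assume $m\ge2$. Reduce the points to rank space, breaking ties arbitrarily; four searches translate a query. Add dummy points with larger ranks until there are $2^H<2m$ points. Build a perfect binary tree on the $x$-ranks, and store each point at its leaf with $O(1)$ words of associated data. Let $L(v)$ be the list of points below a node $v$, sorted by $y$. These lists are not stored explicitly. The fields described below have a fixed width at each height and are packed consecutively, with $O(1)$ words of overhead per height.

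\myparagraph{Decoding an Entry.}
Given a position in $L(v)$, we want the corresponding leaf. Let $B=\max(2,\lceil H^{1/t}\rceil)$, so that every height has at most $t+1$ digits in base $B$. From a height $e>0$ we jump to the height $e-\Delta_e$ obtained by zeroing the lowest nonzero digit of $e$. At most $t+1$ jumps reach a leaf. If that digit has weight $B^i$, then $\Delta_e<B^{i+1}$, and there are at most $H/B^i$ such heights. Hence $\sum_e\Delta_e\le(t+1)HB$.

Write $\Delta=\Delta_e$, and divide each list at height $e$ into chunks of $w2^\Delta$ entries. Each entry stores which of the $2^\Delta$ descendants receives it, and how many earlier entries of its chunk go to the same descendant. After every complete chunk we store, for each descendant, the number of entries sent there so far. A jump now takes $O(1)$ time, and the cost is $O(\Delta+\log w)$ bits per entry. So decoding takes $O(t)$ time and $O(m(tHB+H\log w))$ bits.

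\myparagraph{Locating a Coordinate in a List.}
Let $\beta=\lceil\sqrt{\log(2n)}\rceil$, so that $H\le\beta^2$. For every $\beta^2$-th entry of each list $L(v)$, store the key $(v,y)$ and the position of the entry. There are $O(m)$ such keys. One search narrows the position of a given $y$ in $L(v)$ to a group of at most $\beta^2$ entries.

Within the group we use blind tries, as in~\cite{GORR09}. For at most $\beta$ keys of $H$ bits, store only the shape of their compacted binary trie and the depths of its branching nodes. This takes $O(\log w)$ bits per key. Following the bits of $y$ at the branching nodes leads to a key $z$ that has a longest common prefix with $y$. We decode $z$. The rank of $y$ among the keys is then determined by the trie, the index of $z$, the length of the common prefix, and the comparison of $y$ with $z$.

A trie has $O(\beta\log(H+1))=o(\log n)$ bits. So the descent takes two table look-ups, one for each half of $y$, and the rank takes one more. The tables have $n^{1/2+o(1)}$ entries. We use one trie for the entries at multiples of $\beta$ in the group, and one for each stretch between them. Locating $y$ thus costs one search and $O(t)$ time, with $O(mH\log w)$ bits for all tries.

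\myparagraph{Reporting.}
For each height, store the range minimum and maximum indexes of~\cite{FH11} for the $x$-ranks in the concatenated lists. This takes $O(mH)$ bits. A query whose $x$-range contains at most one leaf is checked directly. Otherwise, compute the lowest common ancestor of the first and last leaves in the range. In each of its two children, locate the $y$-range in the list and run a threshold query on the $x$-ranks. Every array read is a decoding, so we spend $O(1)$ searches and $O(t(k+1))$ further time.

The total space is $O(m(w+tH^{1+1/t}+H\log w))$ bits. If $H\le\sqrt w$, then $H\log w=O(w)$. Otherwise $H\log w\le2H\log H=O(tH^{1+1/t})$, because $\ln H\le tH^{1/t}$. Since $H\le2\log m$, the lemma follows. \hfill$\Box$

\end{document}
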